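\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Yf}{\mathrm{Y}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ih}{\tfrac{i\pi}{2}}
\newcommand{\iq}{\tfrac{i\pi}{4}}

\title{Bethe Roots of Multi-Reggeon Cuts for Any Number of Gluons\\
in Strongly Coupled $\mathcal{N}=4$ SYM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We continue the thermodynamic Bethe Ansatz of strongly coupled planar
$\mathcal{N}=4$ super Yang-Mills theory into all $2^{n-4}$ multi-Regge regions of
the $n$-gluon amplitude, for every $n$ and without numerical input. Along an
explicit family of paths, wall-crossing splits the equations into independent
copies of the six-gluon problem. The Bethe roots and the kinematic dependence of
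the remainder function, including its phase, follow in closed form. Paths with
equal winding numbers can end on different saddle points. In each region, one
saddle point of the family has the fastest growth in all subenergies at once. Its
Regge exponent in a given channel is the six-gluon exponent times the smaller of
the numbers of sign changes of the energies on the two sides of that channel. For
seven gluons we find the three Regge cuts that were missing in the region $(-+-)$,
with the relative phases predicted by Regge theory. From eight gluons on we obtain
the cuts with three and more Reggeons.
\end{abstract}

\section{Introduction}

Planar $\mathcal{N}=4$ super Yang-Mills (SYM) theory offers a rare opportunity to
follow high-energy scattering in a gauge theory from weak to strong coupling. Its
gluon amplitudes differ from the Bern-Dixon-Smirnov (BDS) expression \cite{BDS} by
a remainder function $R_n$. In the multi-Regge limit this function describes Regge
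cuts, which appear when some of the produced gluons are continued to negative
energy \cite{BLS}. If these gluons are adjacent, the cut consists of two Reggeons,
and all-order expressions have been proposed for six \cite{BCS} and for any number
of gluons \cite{DD}. The other regions involve states with more Reggeons
\cite{Lipatov,CH} and are much less understood. They are known at two loops
\cite{DDDP}, and three-Reggeon exchange has recently been computed to leading
logarithmic accuracy \cite{DLZ}.

At strong coupling the amplitude is given by a minimal area \cite{AM}, which is
computed by a thermodynamic Bethe Ansatz (TBA) \cite{AGM,AMSV}. The multi-Regge
limit is a large mass limit of the TBA \cite{BKS,BSS12}, and Regge cuts come from
Bethe roots that cross the integration contours during the continuation. Bartels,
Schomerus and Sprenger \cite{BSS} formulated this as an algorithm and applied it to
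seven gluons. The crossing roots had to be found numerically, one region at a time.
In the region $(-+-)$ none were found, although Regge theory predicts three cuts
\cite{BKL}. Abl and Sprenger \cite{AS} later constrained the possible endpoints of
the roots for all $n$ and showed that every Regge exponent is a multiple of the
six-gluon value \cite{BKS,BKSS}
\begin{equation}
 e_2=-\sqrt2+\log(1+\sqrt2)<0 .
\end{equation}
Their argument avoids the continuation, and so it leaves open which multiple occurs
in which region.

The aim of this work is to perform the continuation analytically, for all $n$ and
all regions. Let $\varrho_3,\dots,\varrho_n$ be the signs of the energies, and let
$\tau_j\to0$ measure the inverse subenergy of gluons $j$ and $j+1$. Denote by
$c^L_j$ and $c^R_j$ the numbers of sign changes in $(\varrho_3,\dots,\varrho_j)$
and $(\varrho_{j+1},\dots,\varrho_n)$. The leading solution we find has
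\begin{equation}\label{eq:main}
 e^{R_n+i\delta_n}\Big|_{\rm MRL}\ \sim\ \prod_{j=4}^{n-2}
 \tau_j^{\frac{\sqrt\lambda}{2\pi}\,e_2\,\min(c^L_j,\,c^R_j)} ,
\end{equation}
with the phase $\delta_n$ given in Eqs.\ \eqref{eq:delta} and \eqref{eq:nulead}.

Two known tools enter the derivation. One is the double scaling limit of the Wilson
loop OPE \cite{GMSV,BSV}, which was used at weak coupling to reach the six-gluon
Regge region \cite{DP}. The other is wall-crossing, described by flips of a
triangulation \cite{GMN,AMSV}. That the multi-Regge limit lies on a wall was noticed
in \cite{BSS12}. The new step is to choose a chamber in which each Regge cut is
carried by a single composite Y-function, and in which these functions do not
interact.

Our results concern solutions of the TBA, at leading order in $\sqrt\lambda$ and up
to a constant in $R_n$. We find that paths with the same winding numbers can lead to
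different solutions, and Eq.\ \eqref{eq:main} is the leading one within the family of
paths defined in section \ref{sec:regions}. To read it as the behavior of the
amplitude we assume, as in \cite{BSS}, that continued solutions are contributing
saddle points. We do not compute their prefactors, nor do we classify the solutions
reached along other paths.

\section{Multi-Regge kinematics}

In the first subsection we fix our notation for the cross ratios. We then construct
the paths of continuation, and finally recall the weak coupling predictions with
which we shall compare.

\subsection{Kinematic variables}

For the process $1,2\to3,\dots,n$ we use the invariants
$s_{ab}=(p_a+\dots+p_b)^2$ with $3\le a<b\le n$, and $t_j=(p_2+\dots+p_j)^2$ with
$3\le j\le n-1$. Thus \emph{channel} $j$ lies between particles $j$ and $j+1$. The
cross ratios are
\begin{equation}\label{eq:cr}
 v_j^-=\frac{s_{j+1,n}\,t_{j-1}}{s_{jn}\,t_j},\qquad
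 v_j^+=\frac{s_{3j}\,t_{j+1}}{s_{3,j+1}\,t_j},\qquad
 U_{il}=\frac{s_{i-1,l+1}\,s_{il}}{s_{i-1,l}\,s_{i,l+1}},
\end{equation}
with $4\le j\le n-2$ and $4\le i<l\le n-1$. In \cite{BSS} they are called
$u_{2,j-3}$, $u_{3,j-3}$ and $U_{i-2,l}$. We trade the $|v_j^\pm|$ for
\begin{equation}\label{eq:tauH}
 \tau_j=|v_j^+v_j^-|^{1/2},\qquad H_{j+1}-H_j=\tfrac12\log|v_j^-/v_j^+| .
\end{equation}
We call $H_4,\dots,H_{n-1}$ the \emph{heights} of the produced particles and set
$H_3=H_n=+\infty$. In the multi-Regge limit $\tau_j\to0$ at fixed heights, and
$1-U_{il}=O(\tau_i\cdots\tau_{l-1})$. We take all $-\log\tau_j$ proportional to a
large parameter $\Lambda$, with arbitrary positive coefficients.

Our paths run through the double scaling regime, in which $v_j^\pm\to0$ at finite
$U_{il}$. We use the branch of this regime on which
\begin{equation}\label{eq:Uz}
 U_{il}=\frac{z_{i-1,l+1}\,z_{il}}{z_{i-1,l}\,z_{i,l+1}},\qquad z_{ab}=z_b-z_a ,
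\end{equation}
for points $z_3,\dots,z_n$ on the Riemann sphere. Equivalently, $s_{ab}$ is $z_{ab}$
times a function of $a$ times a function of $b$. In appendix \ref{app:cr} we derive
Eq.\ \eqref{eq:Uz} from the Y-system. Since the latter describes polygons in four
dimensions, the Gram relations hold for any motion of the $z_a$.

\subsection{Multi-Regge regions}\label{sec:regions}

A region is labeled by signs $(\varrho_4\cdots\varrho_{n-1})$, with
$\varrho_3=\varrho_n=+1$. We write $\chi_a=(1-\varrho_a)/2$. To reach it from the
region $(+\cdots+)$, the argument of $s_{ab}$ must increase by $\pi|\chi_a-\chi_b|$.
Place the $z_a$ on the unit circle at angles $0\le\vartheta_3<\dots<\vartheta_n<2\pi$
and rotate the particles of negative energy once around it,
\begin{equation}\label{eq:rot}
 s_{ab}(\psi)\ \propto\ \sin\tfrac12\big(\vartheta_b-\vartheta_a+(\chi_b-\chi_a)\psi\big),
 \qquad \psi:\ 0\to-i\epsilon\to2\pi-i\epsilon\to2\pi .
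\end{equation}
Here $\epsilon>0$ is small and fixed, and the $t_j$ are constant. If
$\varrho_a=\varrho_b$, then $s_{ab}$ does not move. Otherwise its argument increases
monotonically on the long segment, because $\im\cot x$ and $\im x$ have opposite
signs. The total increase is $\pi$. Hence each invariant that has to change sign
does so once, on the side prescribed by $s_{ab}+i0$.

For four particles $a<i<l<b$ we define
\begin{equation}\label{eq:c}
 1+c=\frac{s_{al}\,s_{ib}}{s_{ab}\,s_{il}}=\frac{z_{al}\,z_{ib}}{z_{ab}\,z_{il}},
 \qquad N=\tfrac14(\varrho_a-\varrho_i)(\varrho_b-\varrho_l).
\end{equation}
The argument of $1+c$ changes by $2\pi N$. In particular, $\log U_{il}$ changes by
$-2\pi i\,n_{il}$, where
\begin{equation}
 n_{il}=\tfrac14(\varrho_{i-1}-\varrho_i)(\varrho_{l+1}-\varrho_l).
\end{equation}
We shall need a sharper statement: \emph{$c$ crosses the half-line $(-\infty,-1]$
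exactly $|N|$ times.} If $N\neq0$, only the numerator or only the denominator of
$1+c$ moves, so its argument is monotonic. If $\varrho_a=\varrho_i$, write
$1+c=(s_{al}/s_{il})/(s_{ab}/s_{ib})$. Each of the two ratios is either a positive
constant or a positive multiple of $\cos y+\sin y\cot x$, where
$y=(\vartheta_i-\vartheta_a)/2$ and $\im x$ is the same for both. The ratios thus lie
on the positive axis or in the same open half-plane, and their quotient is never
negative. The case $\varrho_l=\varrho_b$ is analogous.

The rotation leaves the moduli of the $v_j^\pm$ free, and we use this freedom as
follows. A \emph{profile} is a choice of heights $H_j=\Lambda^{3/4}\hat H_j+O(1)$.
Pairs of the $\hat H_j$ may be equal, but no three, and otherwise they are generic.
Comparisons of heights will always refer to the $\hat H_j$. An \emph{arc} is a pair
$I=(i,l)$ of produced particles of equal height such that all particles between them
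are lower. It covers the channels $i\le j<l$, for which we write $j\in I$. Its
\emph{quadrilateral} is $(a,i,l,b)$, where $a$ and $b$ are the nearest higher
particles on the left and on the right. Two arcs can neither cross nor share an
endpoint. We call an arc \emph{excited} if its quadrilateral has $N\neq0$, and set
\begin{equation}\label{eq:k}
 k_j=\#\{\text{excited arcs covering channel } j\}.
\end{equation}

Each profile defines a path with three stages.
\begin{enumerate}
\item Start in the multi-Regge regime of the region $(+\cdots+)$. Turn on the
 profile and increase the $1-U_{j,j+1}$ to small positive values that do not depend
 on $\Lambda$.
\item Perform the rotation \eqref{eq:rot}.
\item Decrease the $1-U_{il}$ to their multi-Regge values, as specified in section
 \ref{sec:ba}, and then bring the heights back to arbitrary finite values.
\end{enumerate}
All these paths have the same endpoints and winding numbers.

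\subsection{Weak coupling results}\label{sec:weak}

In the planar limit, each sign change on one side of a channel allows that side to
couple to one more Reggeon. One therefore expects at most $1+\min(c_j^L,c_j^R)$
Reggeons in channel $j$, cf.\ \cite{Lipatov,CH}. For seven gluons in the region
$(-+-)$, Regge theory gives \cite{BKL,BSS}
\begin{equation}\label{eq:weak}
 e^{R_7+i\delta_{-+-}}=e^{i\pi\omega_{54}}e^{i\pi\omega_{56}}+i\delta_{-+-}
 +2i\left(f_{45}-e^{i\pi\omega_{56}}f_4-e^{i\pi\omega_{54}}f_5\right).
\end{equation}
The first term is the Regge pole, $f_4$ and $f_5$ are short cuts in channels 4 and 5,
and $f_{45}$ is a long cut through both. The phases are differences of Regge vertex
functions. In our variables they read $\omega_{il}=\frac{\gamma_K}{4}(H_i-H_l)$, where
the cusp anomalous dimension becomes $\gamma_K=\sqrt\lambda/\pi$ at strong coupling.

\section{Scattering amplitude at strong coupling}

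We first reduce the TBA to one function per channel, and then rewrite it in a form
adapted to a given profile. In this form the crossing solutions can be read off. The
last subsection follows them into the multi-Regge regime.

\subsection{Amplitude and thermodynamic Bethe Ansatz}

Let $L_{a,s}=\log(1+\Yf_{a,s})$ for $s=1,\dots,n-5$. The equations of \cite{AMSV} are
\begin{align}
 \log\Yf_{a,s}&=\log\Yf^{0}_{a,s}-K_1\star(L_{1,s}+L_{3,s}-L_{2,s-1}-L_{2,s+1})
  -K_2\star L_{2,s}\nonumber\\
 &\quad+K_+\star(L_{4-a,s-1}+L_{a,s+1})+K_-\star(L_{a,s-1}+L_{4-a,s+1}),
  \qquad a=1,3,\nonumber\\
 \log\Yf_{2,s}&=\log\Yf^{0}_{2,s}-K_2\star(L_{1,s}+L_{3,s}-L_{2,s-1}-L_{2,s+1})
  \label{eq:TBA}\\
 &\quad-K_1\star(2L_{2,s}-L_{1,s-1}-L_{3,s-1}-L_{1,s+1}-L_{3,s+1}),\nonumber
\end{align}
with the kernels
\begin{equation}
 K_1=\frac1{2\pi\cosh\theta},\qquad K_2=\frac{\sqrt2\cosh\theta}{\pi\cosh2\theta},
 \qquad K_\pm=\frac{K_2}{2}\pm\frac{i}{2\pi}\tanh2\theta .
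\end{equation}
Channel $j$ corresponds to $s=n-1-j$, and in the multi-Regge regime the mass of node
$s$ has phase $(1-s)\pi/4$ \cite{BSS12}. We therefore evaluate $\Yf_{a,s}$ at
$\theta+i(1-s)\pi/4$. The resulting functions are called $(\bar F_j,W_j,F_j)$ for
$a=(1,2,3)$ if $s$ is odd, and $(F_j,W_j,\bar F_j)$ if $s$ is even. The driving terms
$\Yf^0$ of $F_j$, $W_j$ and $\bar F_j$ are
\begin{equation}
 h_j=e^{C_j-E_j},\qquad e^{-\sqrt2E_j},\qquad e^{-C_j-E_j},\qquad\text{where}\quad
 E_j(\theta)=m_j\cosh\theta-i\kappa_j\sinh\theta .
\end{equation}
Along our paths $m_j\sim\Lambda$, $\kappa_j=O(\Lambda^{3/4})$ and $\re C_j\ge0$. The
imaginary parts of all three parameters stay bounded. Hence $\bar F_j$ and $W_j$ are
exponentially small on the real line and their integrals can be dropped. The one
exception, a pinch of $W_j$ at the very end of the path, is treated in appendix
\ref{app:centers}.

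In terms of $K_0(\theta)=\coth(\theta/2)/4\pi i$ the kernels are
\begin{gather}
 K_1(\theta)=K_0(\theta-\ih)-K_0(\theta+\ih),\qquad
 K_2(\theta)=K_1(\theta+\iq)+K_1(\theta-\iq),\nonumber\\
 K_\mp(\theta\pm\iq)=\pm\left[K_0(\theta)+K_0(\theta\mp\ih)\right].
\end{gather}
We introduce
\begin{equation}\label{eq:Phi}
 \Phi_j=\exp\left[K_0\star\log(1+F_j)\right],\qquad\Phi_3=\Phi_{n-1}=1 .
\end{equation}
Let $P_j$ be the analytic continuation of $\Phi_j$ from below the contour, and $Q_j$
that of $1/\Phi_j$ from above. The equations for the $F_j$ become
\begin{equation}\label{eq:F}
 1+F_j=P_jQ_j,\qquad F_j=g_j\,P_{j-1}Q_{j+1},\qquad
 g_j=h_j\,\frac{\Phi_{j-1}(\theta-\ih)\,\Phi_j(\theta+\ih)}
 {\Phi_j(\theta-\ih)\,\Phi_{j+1}(\theta+\ih)} .
\end{equation}
The choice of boundary values follows by approaching the phase difference $\pi/4$
between neighboring masses from smaller values.

The small cross ratios are $v_j^\pm\simeq W_j(\pm\iq)$. From Eq.\ \eqref{eq:TBA},
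\begin{equation}\label{eq:v}
 \log v_j^\pm=-m_j\mp\kappa_j+\ell_{j\pm1}-\ell_j+\ell^\pm_{j\mp1}-\ell_j^\pm ,
\end{equation}
where
\begin{equation}\label{eq:ell}
 \ell_j=\log\frac{\Phi_j(-\ih)}{\Phi_j(\ih)},\qquad
 \ell_j^+=\log\frac{P_j(0)}{\Phi_j(i\pi)},\qquad
 \ell_j^-=\log\left[Q_j(0)\,\Phi_j(i\pi)\right].
\end{equation}
For the large cross ratios we define functions $z_j(\theta)$ by
\begin{equation}\label{eq:z}
 z_3=0,\qquad z_n=\infty,\qquad \frac{z_j}{z_{j+1}}=\frac{F_j}{1+F_j}.
\end{equation}
Their values at $\theta=0$ are the points in Eq.\ \eqref{eq:Uz}, see appendix
\ref{app:cr}. Finally, if $n$ is not a multiple of four,
\begin{equation}\label{eq:R}
 R_n=-\frac{\sqrt\lambda}{2\pi}\left(\Delta+A_{\rm per}+A_{\rm free}\right),\qquad
 A_{\rm free}=\sum_j\int\frac{d\theta}{2\pi}\,E_j\log(1+F_j).
\end{equation}
Here $\Delta=A_{\text{BDS-like}}-A_{\rm BDS}$, and $A_{\rm per}$ is a quadratic form in
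the $m_j$ and $\kappa_j$.

\subsection{An alternative Y-system}\label{sec:alt}

During the first stage all $F_j$ are small on the real line, so nothing crosses the
contours. During the rotation they are of order one, and neighboring channels are
strongly coupled through the pole of $K_0$. We remove this coupling by a change of
variables, made before the rotation starts.

Regard the particles $3,\dots,n$ as the vertices of a polygon and define
\begin{equation}\label{eq:Z}
 Z_{ab}=P_{b-1}Q_a\,(1-z_a/z_b).
\end{equation}
Then $Z_{j,j+1}=1$, $Z_{3b}=P_{b-1}$ and $Z_{an}=Q_a$. For a quadrilateral
$\gamma=(a,i,l,b)$ put $X_\gamma=z_{ai}z_{lb}/(z_{ab}z_{il})$, so that $X_\gamma(0)$ is
the quantity $c$ of Eq.\ \eqref{eq:c}. We write $j\in\gamma$ for $i\le j<l$. A
subscript $\gamma$ on $g$ or $h$ denotes the product over these channels, and on
$m$, $\kappa$, $C$ or $E$ the sum. Eqs.\ \eqref{eq:F} and \eqref{eq:z} give
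$g_\gamma=z_iP_{l-1}Q_i/(z_lP_{i-1}Q_l)$, and therefore
\begin{equation}\label{eq:plucker}
 X_\gamma=g_\gamma\frac{Z_{ai}Z_{lb}}{Z_{ab}Z_{il}},\qquad
 1+X_\gamma=\frac{Z_{al}Z_{ib}}{Z_{ab}Z_{il}} .
\end{equation}

Consider a sequence of triangulations that starts with the diagonals $(3,b)$ and ends
with the diagonals $(a,n)$. Each step is a flip, which replaces the diagonal $(a,l)$
of a quadrilateral $\gamma$ by $(i,b)$. We attach functions $\Phi_j^T$ to each
triangulation $T$ in the sequence. Initially $\Phi^T_j=P_j$, and a flip divides
$\Phi_j^T$ by $1+X_\gamma$ for all $j\in\gamma$. We claim that
\begin{equation}\label{eq:edge}
 Z_{ab}=\Phi^T_{b-1}/\Phi^T_a\qquad\text{for every side and diagonal $(a,b)$ of $T$.}
\end{equation}
This holds initially. For an edge $(a',b')$ that survives a flip, the channels $a'$
and $b'-1$ are either both in $\gamma$ or both outside, so the ratio is unchanged. For
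the new diagonal the claim follows from Eq.\ \eqref{eq:plucker}. In the last
triangulation Eq.\ \eqref{eq:edge} says that $\Phi_j^T=1/Q_j$, whence
\begin{equation}\label{eq:wall}
 1+F_j=\prod_{\gamma\ni j}(1+X_\gamma),\qquad
 \Phi_j=\prod_{\gamma\ni j}\Phi_\gamma,\qquad
 \Phi_\gamma=\exp\left[K_0\star\log(1+X_\gamma)\right].
\end{equation}

Now stack the contours of the $\Phi_\gamma$ from bottom to top in the order of the
flips. Below all contours the product $\Phi_j$ equals $P_j$, and passing the contour of
$\gamma\ni j$ divides it by $1+X_\gamma$. Between the contours it therefore equals
$\Phi_j^T$. Inserting Eq.\ \eqref{eq:edge} into Eq.\ \eqref{eq:plucker}, we obtain the
closed system
\begin{equation}\label{eq:X}
 X_\gamma(\theta)=h_\gamma(\theta)\,
 \frac{\Phi_{i-1}(\theta)\,\Phi_{i-1}(\theta-\ih)}{\Phi_{l-1}(\theta)\,\Phi_{l-1}(\theta-\ih)}\,
 \frac{\Phi_{i}(\theta)\,\Phi_{i}(\theta+\ih)}{\Phi_{l}(\theta)\,\Phi_{l}(\theta+\ih)} .
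\end{equation}

A profile selects the sequence of flips. For $|\eta|<\pi/2$, define tilted heights with
increments $\re(\kappa_j-m_j\tan\eta)$. Join $a$ to $b$ whenever all particles between
them are lower than both. As $\eta$ increases, this triangulation runs through a
sequence of the required type. The flip $\gamma$ occurs when $i$ and $l$ have equal
tilted height, that is at $\tan\eta_\gamma\simeq\kappa_\gamma/m_\gamma$. Since $E_\gamma$
has its saddle point at $\theta\simeq i\eta_\gamma$, we can move every contour to its
own saddle point without changing their order. For $0\le\eta/\eta_\gamma\le1$ we have
$m_\gamma\cos\eta+\kappa_\gamma\sin\eta\ge m_\gamma$. The $X_\gamma$ therefore stay small
while the contours are moved, and no singularity is met.

\subsection{Crossing solutions}\label{sec:cross}

The flips are of two kinds. Those that belong to arcs have $\kappa_\gamma=O(1)$, and
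their contours pass within $O(1/\Lambda)$ of the origin. All others have
$|\eta_\gamma|\sim\Lambda^{-1/4}$, and on their contours
\begin{equation}\label{eq:small}
 |h_\gamma(\theta)|\lesssim|h_\gamma(0)|\,
 e^{m_\gamma-\sqrt{m_\gamma^2+\kappa_\gamma^2}}
 \le|h_\gamma(0)|\,e^{-{\rm const}\cdot\sqrt\Lambda}.
\end{equation}
We drop the integrals of the second kind and check below that they remain small
throughout the rotation.

Let $I=(i,l)$ and $I'$ be different arcs. They do not cross and have no common
endpoint, so $I'$ covers either all or none of the channels $i-1,i,l-1,l$. Hence
$\Phi_{I'}$ cancels from the equation \eqref{eq:X} for $X_I$, and what remains is
\begin{equation}\label{eq:hex}
 \log X_I=C_I-M_I\cosh(\theta-\theta_I)-K_1\star\log(1+X_I).
\end{equation}
Here $M_I^2=m_I^2+\kappa_I^2$ and $\tanh\theta_I=i\kappa_I/m_I$, so that
$\theta_I=O(1/\Lambda)$. \emph{Each arc obeys the six-gluon equation, independently of
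all other arcs.}

The function $X_I$ is concentrated on an interval of width $\Lambda^{-1/2}$, and $K_1$
is regular. The integral in Eq.\ \eqref{eq:hex} is therefore $O(\Lambda^{-1/2})$, and
\begin{equation}\label{eq:gauss}
 X_I(\theta)\simeq c_I\,e^{-m_I\theta^2/2},
\end{equation}
where $c_I$ is the cross ratio \eqref{eq:c} of its quadrilateral. The solutions of
$X_I=-1$ are
\begin{equation}
 \theta_I^\pm\simeq\pm\sqrt{2\log(-c_I)/m_I}\,,
\end{equation}
with one pair for each branch of the logarithm. A pair is real precisely when
$c_I\le-1$. By section \ref{sec:regions}, exactly one pair crosses the contour if $I$
is excited, and none otherwise. The two roots cross in opposite directions, and
$\theta_I^+$ denotes the one that ends above the contour. As usual \cite{DT}, the
crossing adds $2\pi i\int_{\theta^-}^{\theta^+}f$ to any integral $\int f\log(1+X_I)$.
In particular, it multiplies $\Phi_I$ by
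\begin{equation}\label{eq:phi}
 \phi(\theta)=\frac{\sinh\frac12(\theta-\theta^-)}{\sinh\frac12(\theta-\theta^+)} .
\end{equation}
Since $\theta_I^\pm=O(\Lambda^{-1/2})$, this changes Eq.\ \eqref{eq:hex} by another term
of order $\Lambda^{-1/2}$, and Eq.\ \eqref{eq:gauss} stays valid.

It remains to determine $P_j(0)$ and $Q_j(0)$. Because the function \eqref{eq:gauss} is
even, $\Phi_I(\mp i0)=(1+c_I)^{\pm1/2}$. Let $T$ be the triangulation at $\eta=0$, with
either diagonal chosen in the quadrilateral of each arc. By Eq.\ \eqref{eq:edge},
$Z_{ab}(0)=(1+c_I)^{1/2}$ for the diagonal inside the quadrilateral of $I$, and
$Z_{ab}(0)=1$ for all other edges. Through Eq.\ \eqref{eq:Z} these values fix all
$P_j(0)$ and $Q_j(0)$. Indeed, starting from the edge $(3,n)$, each triangle $(a,j,b)$
determines $P_{j-1}$ and $Q_j$ from $Q_a$ and $P_{b-1}$.

The $z_a$ stay distinct during the rotation, so the $P_j(0)$ and $Q_j(0)$ stay bounded
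away from zero and infinity. By Eq.\ \eqref{eq:F} the same holds for $h_j(0)$, and by
Eq.\ \eqref{eq:v} the $m_j$ and $\kappa_j$ change only by bounded amounts. Moreover, the
roots never reach the contours of the second kind, where
$\Phi_I=1+O(\Lambda^{-1/4})$. The estimate \eqref{eq:small} thus justifies our
approximation along the whole rotation.

At the end of the rotation the phases of $P_j(0)$ and $Q_j(0)$ are $\pi\nu_j^+$ and
$\pi\nu_j^-$, with integers $\nu_j^\pm$. The phase of
$1-z_a/z_b=s_{ab}s_{3n}/(s_{3b}s_{an})$ has changed by $-2\pi\chi_a\chi_b$. Hence the
$\nu_j^\pm$ are the unique solution of
\begin{equation}\label{eq:nu}
 \nu^+_{b-1}+\nu_a^-=2\chi_a\chi_b+N_{ab}\quad\text{for all edges $(a,b)$ of $T$},
 \qquad\nu_3^\pm=\nu_{n-1}^\pm=0 .
\end{equation}
Here $N_{ab}$ is the number $N$ of an arc if $(a,b)$ is the diagonal of its
quadrilateral, and zero otherwise.

\subsection{The multi-Regge Bethe Ansatz}\label{sec:ba}

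After the rotation the ratios $z_j/z_{j+1}$ are again small, say of order $y$. We begin
the third stage by turning the phase of each excited $c_I$ by $\pm\pi$, so that
$\log(-c_I)$ is real and $\theta_I^\pm$ lie on the imaginary axis. This can be done for
each arc separately, since the sums $C_I$ are linearly independent.

We can now return to the original variables. On the real line $\Phi_j^T$ is a product of
$k_j$ factors \eqref{eq:phi}, up to corrections $O(y)$, and it has modulus close to one.
Each remaining flip changes it by a factor $1+X_\gamma=1+O(y)$. So $P_j$ and $1/Q_j$ are
given by the same product, and $F_j=O(y)$. It follows that $F_j$ has exactly $k_j$ pairs
of crossed roots, one near $\theta_I^\pm$ for each excited arc $I\ni j$. The upper
roots are zeros of $Q_j$ and the lower ones are zeros of $P_j$.

Next we lower the chemical potentials according to
\begin{equation}\label{eq:lower}
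 \re C_j=\re m_j\,\cos\big(\xi+O(\Lambda^{-1/2})\big),
\end{equation}
where $\xi$ grows from $O(\Lambda^{-1/2})$ to $\pi/2$. The integrals over the real line
then disappear. Each $\Phi_j$ becomes a product of $k_j$ factors \eqref{eq:phi}, and the
roots obey the Bethe Ansatz equations $F_j(\theta^\pm)=-1$ with $F_j$ from Eq.\
\eqref{eq:F}.

We solve these equations in appendix \ref{app:bound}. The roots that belong to one arc
stay exponentially close to two points $\theta_I\pm i\eta$, and these points continue to
obey the six-gluon equation,
\begin{equation}\label{eq:hexBA}
 e^{C_I-M_I\cos\eta}\,\tan\left(\tfrac\pi4+\eta\right)=-1 .
\end{equation}
We choose the bounded phase $\im C_I$ such that $\eta$ stays real. The function
$M_I\cos\eta-\log\tan(\frac\pi4+\eta)$ decreases monotonically to $-\infty$ on
$0<\eta<\pi/4$. Therefore $\eta\simeq\min(\xi,\pi/4)$, which means that the roots move
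apart until their distance is $i\pi/2$ and then stop. Each pair now forms a Bethe string
$\theta^\pm=x\pm\iq$.

Finally we remove the profile. The strings of one arc then separate, but we show in
appendix \ref{app:centers} that their centers remain near the origin. At the endpoint
of the path, \emph{channel $j$ contains $k_j$ Bethe strings}
\begin{equation}\label{eq:strings}
 \theta^\pm=x\pm\iq,\qquad x=O(\Lambda^{-1}\log\Lambda),
\end{equation}
with $k_j$ given by Eq.\ \eqref{eq:k}. These positions agree with the constraints
derived in \cite{AS}. Throughout the third stage $\phi(0)\simeq-1$ and
$\phi(i\pi)\simeq1$, so the phases \eqref{eq:nu} do not change.

\section{Results for the $n$-point amplitude}

We now evaluate the remainder function for an arbitrary profile and find the profile
with the fastest growth. We then compare with known results for six and seven gluons
and spell out the first cases with more than two Reggeons.

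\subsection{Calculation of the remainder function}

A string at $x=0$ has $\phi(\pm\ih)=(1+\sqrt2)^{\pm1}$. A string at $x$ contributes
$i\int_{\theta^-}^{\theta^+}E_j=-\sqrt2E_j(x)$ to the free energy. With Eq.\
\eqref{eq:strings} we find
\begin{equation}\label{eq:ends}
 A_{\rm free}=-\sqrt2\sum_jk_jm_j+o(1),\qquad
 \ell_j=-2k_j\log(1+\sqrt2)+O(x^2),\qquad \ell_j^\pm=i\pi\nu_j^\pm+O(x).
\end{equation}
The terms of order $x$ cancel in the sum $\ell_j^++\ell_j^-=\log(1+F_j(0))$.

For the other two terms in Eq.\ \eqref{eq:R} we use two known facts. First,
$A_{\text{BDS-like}}$ depends only on two-particle invariants \cite{AMSV}. The one-loop
formula of \cite{BDS} then gives
\begin{equation}\label{eq:Delta}
 \Delta=B-\frac14\sum_u{\rm Li}_2(1-u),\qquad dB=\frac14\sum_u\log u\;d\log D_u .
\end{equation}
The sums run over all cross ratios \eqref{eq:cr}, $D_u$ is the denominator of $u$, and
$B$ is a quadratic polynomial in the logarithms of the invariants. The differential is
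taken at fixed two-particle invariants. Second, $R_n$ tends to a constant in the
multi-Regge limit of the region $(+\cdots+)$ \cite{BSS,AS}. There $A_{\rm free}$ and all
the $\ell$'s vanish. Up to a constant, $A_{\rm per}$ is therefore the polynomial $-B$
evaluated at $\log U_{il}=0$ and $\log v_j^\pm=-m_j\mp\kappa_j$.

By Eq.\ \eqref{eq:v}, these are the cross ratios of the auxiliary invariants
\begin{equation}
 t_j'=t_j\,e^{-\ell_j},\qquad
 s_{ab}'=\frac{s_{3b}\,s_{an}}{s_{3n}}\,e^{-\ell^+_{b-1}-\ell_a^-} .
\end{equation}
Their two-particle invariants coincide with the true ones, because
$1+F_j(0)=s_{3,j+1}s_{jn}/(s_{j,j+1}s_{3n})$. We may thus integrate $dB$ along a straight
line in the logarithms. Up to constants,
\begin{equation}
 B+A_{\rm per}=\frac18\sum_u(\log u+\log u')\log\frac{D_u}{D_u'}
 \ \longrightarrow\ \frac14\sum_{j,\pm}(\ell_j+\ell_j^\pm)\log v_j^\pm .
\end{equation}
The dilogarithms of the $v_j^\pm$ tend to constants. Those of the $U_{il}$ contribute
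$-\frac{i\pi}{2}n_{il}\log(1-U_{il})$ to $\Delta$. The errors in Eq.\ \eqref{eq:ends}
vanish in the limit, since $\Lambda x^2\to0$ and the terms of order $x$ multiply only
the finite quantities $\log(v_j^+/v_j^-)$. Collecting all terms, we obtain
\begin{equation}\label{eq:result}
 R_n+i\delta_n=\frac{\sqrt\lambda}{2\pi}\,e_2\sum_{j=4}^{n-2}k_j\log\tau_j+{\rm const},
\end{equation}
where
\begin{equation}\label{eq:delta}
 \delta_n=\frac{\sqrt\lambda}{8}\sum_{j,\pm}\nu_j^\pm\log|v_j^\pm|
 -\frac{\sqrt\lambda}{4}\sum_{i<l}n_{il}\log|1-U_{il}| .
\end{equation}
The phase is finite in the multi-Regge limit, because
$\nu_j^++\nu_j^-=2\chi_j\chi_{j+1}=2\sum_{i\le j<l}n_{il}$.

If $n$ is a multiple of four, we append a gluon of positive energy and make particle $n$
the highest produced particle. The new channel has $k_{n-1}=\nu^\pm_{n-1}=0$ and drops
out of Eqs.\ \eqref{eq:result} and \eqref{eq:delta}. Sending its mass to infinity is a
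soft limit, in which $R_{n+1}$ reduces to $R_n$. The result therefore holds for all $n$.

\subsection{Remainder function in a general Regge region}

Since $e_2<0$, every additional string increases the growth with energy. Consider the
excited arcs that cover channel $j$. Their quadrilaterals $(a_p,i_p,l_p,b_p)$ belong to
one triangulation, so they are nested,
\begin{equation}
 a_1<i_1\le a_2<i_2\le\dots\le j<j+1\le\dots\le l_2<b_2\le l_1<b_1 .
\end{equation}
Each of them requires a sign change between $a_p$ and $i_p$, and another between $l_p$
and $b_p$. Thus, for every profile,
\begin{equation}\label{eq:bound}
 k_j\le\min(c_j^L,c_j^R).
\end{equation}

One profile saturates this bound in all channels. Split $(\varrho_3,\dots,\varrho_n)$
into maximal blocks of equal sign, numbered $0,\dots,2r$. For $p=1,\dots,r$, let $i_p$
be the first particle of block $p$ and $l_p$ the last particle of block $2r-p$. Choose
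heights that first decrease and then increase, with the minimum in block $r$, with
$H_{i_p}=H_{l_p}$, and with no other equalities. The arcs are the pairs $(i_p,l_p)$ with
$i_p<l_p$. Their quadrilaterals $(i_p-1,i_p,l_p,l_p+1)$ all have $N=1$. Arc $p$ covers
channel $j$ exactly if $c_j^L\ge p$ and $c_j^R\ge p$, so that
\begin{equation}\label{eq:klead}
 k_j=\min(c_j^L,c_j^R).
\end{equation}

To find the phase, put $\nu_a^-=\chi_a+\alpha_a$ and $\nu_{b-1}^+=\chi_b+\beta_b$. Eq.\
\eqref{eq:nu} turns into $\alpha_a+\beta_b=N_{ab}-|\chi_a-\chi_b|$. The right-hand side
vanishes for every diagonal, since the only diagonals joining opposite signs are those
inside the quadrilaterals. It equals $-1$ for the sides at which the sign changes. No
diagonal has $b=i_p$ or $a=l_p$. The solution is therefore
$\beta_{i_p}=\alpha_{l_p}=-1$, with all other entries zero, which means
\begin{equation}\label{eq:nulead}
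 (\nu_j^-,\nu_j^+)=\begin{cases}(-\varrho_j,-\varrho_{j+1}),&k_j\text{ odd},\\
 (0,0),&k_j\text{ even}.\end{cases}
\end{equation}
This establishes Eq.\ \eqref{eq:main}. The number $k_j+1$ is the maximal number of
Reggeons expected in section \ref{sec:weak}, although that counting was not used in the
derivation.

\subsection{Regge regions with adjacent negative energies}

Suppose that the particles $i,\dots,l$ have negative energy and all others positive
energy. Then $k_j=1$ for $i\le j<l$, the other $k_j$ vanish, and
\begin{equation}
 e^{R_n+i\delta_n}\sim(\tau_i\cdots\tau_{l-1})^{\frac{\sqrt\lambda}{2\pi}e_2},\qquad
 \delta_n=\frac{\sqrt\lambda}{4}\log\frac{\tau_i\cdots\tau_{l-1}}{|1-U_{il}|}.
\end{equation}
For $(--)$, $(--+)$, $(+--)$ and $(---)$ this reproduces the roots and exponents that
were obtained with numerical input in \cite{BKS,BKSS,BSS}. The phase is the BDS phase
known from weak coupling \cite{BKL,DLZ}, evaluated at $\gamma_K=\sqrt\lambda/\pi$. For
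$(---)$, the phase given in \cite{BSS} contains a further term proportional to
$\log[v_4^-v_5^+/(v_4^+v_5^-)]$. Such a term depends on the branches chosen for the
continued mass parameters. Eq.\ \eqref{eq:nu} fixes these branches, and the term is then
absent.

\subsection{Remainder function in the Regge region $(-+-)$}

Here $n_{46}=1$ and $n_{45}=n_{56}=-1$, so the second sum in Eq.\ \eqref{eq:delta} gives
\begin{equation}
 \delta^{(0)}=\frac{\sqrt\lambda}{4}\log\left|\frac{(1-U_{45})(1-U_{56})}{1-U_{46}}\right| .
\end{equation}
All four pairs $(k_4,k_5)$ allowed by Eq.\ \eqref{eq:bound} occur:
\begin{center}
\begin{tabular}{c|c|c|c}
profile & $(k_4,k_5)$ & $(\nu_4^-,\nu_4^+,\nu_5^-,\nu_5^+)$ & $\delta_7-\delta^{(0)}$\\ \hline
$H_5>H_4,H_6$ & $(0,0)$ & $(0,0,0,0)$ & $0$\\
$H_4=H_5<H_6$ & $(1,0)$ & $(1,-1,0,0)$ & $\pi\omega_{54}$\\
$H_4>H_5=H_6$ & $(0,1)$ & $(0,0,-1,1)$ & $\pi\omega_{56}$\\
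$H_4=H_6>H_5$ & $(1,1)$ & $(1,-1,-1,1)$ & $\pi\omega_{54}+\pi\omega_{56}$
\end{tabular}
\end{center}
Relative to the last solution, the first three contribute to $e^{R_7}$ with the phases
$e^{i\pi\omega_{54}}e^{i\pi\omega_{56}}$, $e^{i\pi\omega_{56}}$ and $e^{i\pi\omega_{54}}$.
These are exactly the phases of the Regge pole and of the two short cuts relative to the
long cut in Eq.\ \eqref{eq:weak}. The TBA thus contains all four contributions predicted
by Regge theory. The leading one is the long cut,
\begin{equation}
 \left|e^{R_{7,-+-}}\right|\sim(\tau_4\tau_5)^{\frac{\sqrt\lambda}{2\pi}e_2}.
\end{equation}

The authors of \cite{BSS} suspected that their trivial answer for this region was due to
the choice of path. The table confirms that the outcome depends on the path, and it
identifies a solution without roots as a Regge pole term. The four paths differ only in
the moduli of the small cross ratios during the rotation. Winding numbers alone therefore
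cannot determine the Bethe roots.

\subsection{Remainder function in the Regge region $(-++-)$}

This is the first region in which three Reggeons can be exchanged. The leading solution
has the arcs $(4,7)$ and $(5,6)$, and we find
\begin{gather}
 e^{R_8+i\delta_8}\sim\left(\tau_4\,\tau_5^2\,\tau_6\right)^{\frac{\sqrt\lambda}{2\pi}e_2},\\
 \delta_8=\frac{\sqrt\lambda}{8}\log\left|\frac{v_4^-v_6^+}{v_4^+v_6^-}\right|
 +\frac{\sqrt\lambda}{4}\log\left|\frac{(1-U_{46})(1-U_{57})}{(1-U_{47})(1-U_{56})}\right| .
\end{gather}
The exponent of the central channel is $2e_2$. A solution of the nine-gluon Bethe Ansatz
with this exponent was constructed in \cite{AS}, without a continuation that produces it.
More generally, Eq.\ \eqref{eq:klead} assigns the exponent $(k-1)e_2$ to a channel with
$k$ Reggeons. It first appears for $n=2k+2$ gluons, as Regge theory requires.

\section{Conclusions and outlook}

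We have replaced the numerical step in the algorithm of \cite{BSS} by a combinatorial
rule, valid for any number of gluons and any region. Along our paths the TBA splits into
six-gluon problems, one for each arc. An arc produces one Bethe string in every channel it
covers if its cross ratio $1+c$ winds around zero, and none otherwise. This gives the
remainder function \eqref{eq:result}, the bound \eqref{eq:bound} and the leading solution
\eqref{eq:main}. Two comparisons with Regge theory were not built into the derivation:
the bound reproduces the expected number of Reggeons, and the four solutions in the region
$(-+-)$ carry the predicted phases.

The exact amplitude does not depend on the profile, whereas the continued saddle point
does. We interpret this as a Stokes phenomenon, in which the amplitude is a sum over
saddle points and each path follows one of them. It is a different issue from the choice
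of the homotopy class of the path, which is already present at weak coupling \cite{BChS}.
Computing the coefficients in this sum requires going beyond the classical string, and
remains open. The decoupling of nested arcs in Eq.\ \eqref{eq:X} also raises the question
whether multi-Reggeon cuts can be assembled from six-gluon data at finite coupling. The
results of \cite{DLZ} would provide a first test.

\appendix

\section{Cross ratios in the double scaling regime}\label{app:cr}

Let a superscript $[r]$ denote evaluation at $\theta=ir\pi/4$. In our variables the
functional relations of \cite{AMSV} read
\begin{align}
 F_j^{[r]}\bar F_j^{[r+2]}&=
 \frac{(1+\bar F_{j-1}^{[r+2]})(1+F_{j+1}^{[r]})}{1+1/W_j^{[r+1]}}
 \qquad\text{(and $F\leftrightarrow\bar F$)},\label{eq:rec1}\\
 W_j^{[r]}W_j^{[r+2]}&=
 \frac{(1+W_{j-1}^{[r+2]})(1+W_{j+1}^{[r]})}{(1+1/F_j^{[r+1]})(1+1/\bar F_j^{[r+1]})},
 \label{eq:rec2}
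\end{align}
where all functions vanish for $j=3$ and $j=n-1$. The relation to the cross ratios
\cite{AMSV,BSS12} is
\begin{equation}
 W_j^{[\pm1]}=\frac{v_j^\pm}{1-v_j^\pm},\qquad
 W_j^{[2p+1]}=w_{p+3,\,j+p}\quad(1\le p\le n-1-j),\qquad w_{il}=\frac{U_{il}}{1-U_{il}} .
\end{equation}
Send $v_j^\pm\to0$ at fixed $F_j^{[0]}$. Eq.\ \eqref{eq:rec2} with $r=-1$ gives
$\bar F_j^{[0]}\sim v_j^+v_j^-$. Eq.\ \eqref{eq:rec1} with $r=0$ then shows that
$\bar F_j^{[2]}\simeq v_j^+(1+F_{j+1}^{[0]})/F_j^{[0]}$ is small, while
$F_j^{[2]}/(1+F_{j-1}^{[2]})\sim1/v_j^-$ is large. Hence Eq.\ \eqref{eq:rec2} with $r=1$
becomes
\begin{equation}\label{eq:w1}
 w_{4,j+1}=(1+w_{4j})\,\frac{1+F_{j+1}^{[0]}}{F_j^{[0]}} .
\end{equation}
For $2\le p\le n-1-j$, induction with Eq.\ \eqref{eq:rec1} shows that the ratio
$F_j^{[2p]}/(1+F_{j-1}^{[2p]})$ and its barred partner are both large. So are
$F_j^{[2p]}$ and $\bar F_j^{[2p]}$, and the denominator of Eq.\ \eqref{eq:rec2} drops out,
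\begin{equation}\label{eq:w2}
 w_{i-1,l-1}\,w_{il}=(1+w_{i,l-1})(1+w_{i-1,l}),\qquad i\ge5 .
\end{equation}
Together with $w_{ii}=w_{in}=0$, Eqs.\ \eqref{eq:w1} and \eqref{eq:w2} determine all
$w_{il}$. With $F_j^{[0]}=z_j/(z_{j+1}-z_j)$, they are solved by
\begin{equation}
 w_{il}=\frac{z_{i-1,l+1}\,z_{il}}{z_{i-1,i}\,z_{l,l+1}},\qquad
 1+w_{il}=\frac{z_{i-1,l}\,z_{i,l+1}}{z_{i-1,i}\,z_{l,l+1}},
\end{equation}
which is Eq.\ \eqref{eq:Uz}.

\section{The Bethe roots of an arc}\label{app:bound}

Consider an excited arc $I=(i,l)$ with roots $\theta_j^\pm$, $i\le j<l$, while the $C_j$
are lowered as in Eq.\ \eqref{eq:lower}. We give the $\kappa_I$ generic bounded imaginary
parts. Different arcs then move along different vertical lines, and their roots stay at
distances of at least order $1/\Lambda$. Put $x_j^\pm=\exp(\theta_j^\pm\mp\iq)$ and
\begin{equation}
 a_j=x_j^+-x_{j-1}^+,\quad b_j=x_j^--x_{j-1}^-,\quad d_j=x_j^+-x_j^-,\quad
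 f_j=a_j+d_{j-1}=b_j+d_j .
\end{equation}
Inserting Eq.\ \eqref{eq:phi} into Eq.\ \eqref{eq:F}, we can write the Bethe Ansatz
equations as
\begin{equation}
 \frac{a_j\,d_j}{f_j\,a_{j+1}}=G_j^+,\qquad\frac{b_{j+1}\,d_j}{f_{j+1}\,b_j}=G_j^- ,
\end{equation}
with the boundary conventions $a_i/f_i=b_l/f_l=a_l=b_i=1$. The quantity $G_j^\pm$ is
$h_j(\theta_j^\pm)$ times the remaining factors, which are bounded above and below by
powers of $\Lambda$.

For given $G_j^\pm$ this system can be solved exactly. The ratios
$\mathcal A_j=f_j/a_j$ and $\mathcal B_j=f_j/b_j$ obey linear recursions,
\begin{equation}
 \mathcal A_{j+1}=1+G_j^+\mathcal A_j,\qquad \mathcal B_j=1+G_j^-\mathcal B_{j+1},\qquad
 \mathcal A_i=\mathcal B_l=1 .
\end{equation}
Comparing the two expressions for $d_j$ then gives
\begin{equation}\label{eq:ab}
 a_j=r_j\mathcal B_j,\qquad b_j=r_j\mathcal A_j,\qquad
 d_j=r_{j+1}G_j^+\mathcal A_j\mathcal B_{j+1},\qquad
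 r_j=\prod_{q=i}^{j-1}\frac{G_q^-}{G_q^+},
\end{equation}
together with the condition $r_l=1$.

Suppose that the roots lie near $\pm i\eta$, as they do initially, and define
$\mathcal D_j=(H_i-H_j)\sin\eta$. By the definition of an arc, $\mathcal D_j$ is positive
for $i<j<l$, and it is at least of order $\Lambda^{1/4}$. Up to factors
$e^{o(\mathcal D)}$, Eq.\ \eqref{eq:lower} implies
\begin{equation}
 |G_j^\pm|\lesssim e^{\pm(\mathcal D_{j+1}-\mathcal D_j)},\qquad
 |r_j|\sim e^{-2\mathcal D_j},\qquad
 |\mathcal A_j|,\,|\mathcal B_j|\lesssim e^{\mathcal D_j}.
\end{equation}
Thus $|a_j|,|b_j|\lesssim e^{-\mathcal D_j}$. The upper roots coincide up to exponentially
small terms, and so do the lower ones. By continuity this persists along the path.

The two common positions are fixed by $r_l=1$ and by the formula for $d_{l-1}$ in Eq.\
\eqref{eq:ab}, that is by
\begin{equation}
 \prod_{j\in I}G_j^+=\prod_{j\in I}G_j^-,\qquad
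 d_{l-1}=\prod_{j\in I}G_j^++O(e^{-\min\mathcal D_j}).
\end{equation}
The products telescope as in Eq.\ \eqref{eq:X}, so the roots of other arcs cancel. Up to an
exponentially small shift of $\theta^+-\theta^-$, we are left with
$h_I(\theta)\,\phi(\theta+\ih)/\phi(\theta-\ih)=-1$ at $\theta=\theta^\pm$. For
$\theta^\pm=\theta_I\pm i\eta$ both equations reduce to Eq.\ \eqref{eq:hexBA}.

Once $\xi$ exceeds $\pi/4$ by a fixed amount, all $G_j^\pm$, and hence all $d_j$, are
exponentially small in $\Lambda$. The $a_j$ and $b_j$ are only of order
$e^{-O(\Lambda^{3/4})}$. Each pair of roots is then a Bethe string whose deviation $d_j$ is
much smaller than its distance from any other string.

\section{The centers of the Bethe strings}\label{app:centers}

Here we follow the strings while the profile is removed. We take the path to be generic,
so that centers in the same channel do not collide. Dividing the two Bethe Ansatz equations
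of a string with center $x$ in channel $j$ eliminates its deviation and gives
\begin{equation}\label{eq:center}
 \sqrt2\,(m_j\sinh x-i\kappa_j\cosh x)=
 -i\sum_{x'\in\,j+1}\log(x-x')+i\sum_{x'\in\,j-1}\log(x'-x)+O(1).
\end{equation}
The sums run over the strings in the neighboring channels, and the logarithms are continued
along the path. Each logarithm occurs in two equations, with opposite signs.

We first show that $p=\re m_j\,\re x$ stays bounded, as it is initially. For a set $S$ of
strings let $p(S)$ be the sum of their $p$. When we sum the real part of Eq.\
\eqref{eq:center} over $S$, only the arguments between $S$ and its complement remain. As
long as all of $S$ lies to the right of its complement, each of these arguments changes by
less than $\pi$. During such a period $p(S)$ changes by less than a constant $b$ that does
not depend on $\Lambda$.

Choose $q>\max\re m_j/\re m_{j'}$ and set $b_k=b_*(q^{-1}+\dots+q^{-k})$ with $b_*$ large. We
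claim that $p(S)<b_{|S|}$ for all non-empty $S$ along the entire path. Otherwise, consider the
first moment at which $p(S)=b_k$ for some $S$ with $k$ elements, and the preceding period in
which $p(S)\ge b_k-2b$. In this period the bounds for sets with $k\mp1$ elements give
\begin{equation}
 p\ge b_*q^{-k}-2b\quad\text{inside }S,\qquad p\le b_*q^{-k-1}+2b\quad\text{outside }S .
\end{equation}
For large $b_*$ the set $S$ therefore lies to the right of its complement, and $p(S)$ cannot
have grown by $2b$. This proves the claim. The same argument applies to $-p$, so
$\re x=O(1/\Lambda)$.

For the imaginary parts, group the strings into clusters by linking any two whose distance is
less than $1/\Lambda$. In the sum of Eq.\ \eqref{eq:center} over a cluster the internal
logarithms cancel, and the others have real part $O(\log\Lambda)$. Hence
$\im x=O\big((\max|\kappa_j|+\log\Lambda)/\Lambda\big)$. At the end of the path the $\kappa_j$
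are bounded, and we obtain Eq.\ \eqref{eq:strings}.

It remains to account for the functions $W_j$. Near a string,
$W_j\simeq\varpi/[(\theta-\alpha)(\theta-\beta)]$, where $\alpha=\theta^+-\iq$,
$\beta=\theta^-+\iq$ and $\varpi$ is exponentially small in $\Lambda$. The two poles pinch the
contour, as in the six-gluon case \cite{BKSS}. Locally we can factorize
\begin{equation}
 1+W_j\simeq\frac{(\theta-\alpha')(\theta-\beta')}{(\theta-\alpha)(\theta-\beta)},\qquad
 \alpha'+\beta'=\alpha+\beta,\quad\alpha'\beta'=\alpha\beta+\varpi .
\end{equation}
Through the poles of $K_2$ at $\pm\iq$, the integral over $\log(1+W_j)$ replaces the deviation
$\alpha-\beta$ in the two Bethe Ansatz equations by $\alpha-\beta'$ and $\alpha'-\beta$. These
are equal, so Eq.\ \eqref{eq:center} is unchanged. All four points remain exponentially close
to each other. The contribution of $W_j$ to the small cross ratios and to $A_{\rm free}$ is
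therefore negligible.

\end{document}
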